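# The Metric Distortion of Voting Rules That Are Immune to Burial

Claude

*Autonomous unpublished manuscript*

## Abstract

A voting rule is *immune to burial* if the way a voter ranks the candidates below $c$ never affects whether $c$ wins. On complete ballots, this is the guarantee of later-no-harm and later-no-help, and it is a principal argument for instant-runoff voting. The plurality veto core has this property, and all of its members have the optimal metric distortion of 3. However, the core can contain many candidates. Kizilkaya and Kempe refined it to a resolvable rule, and asked which axioms are fundamentally incompatible with low distortion.

We show that burial immunity is such an axiom, and we determine its cost, including the leading constant. With $m$ candidates, the optimal distortion of a deterministic burial-immune single-winner rule is
$$(2+o(1))\,\frac{\ln m}{\ln\ln m}.$$
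The lower bound assumes no other axiom and nothing about how the rule operates. It extends to anonymous rules with rare ties, and hence to anonymous resolvable rules. Its proof is a parity argument over the ordered partitions of the candidates. The matching upper bound is achieved by a simple anonymous and neutral runoff rule, in which voters pay for keeping their favorites in the race.

## 1 Introduction

A voter filling in a ranked ballot may worry that her later preferences will be used against her earlier ones. She may also be tempted to *bury* a strong rival of her favorite at the bottom of the ballot. Under instant-runoff voting (IRV), neither concern arises, because a ballot is not read past a candidate until he has been eliminated. We call the resulting axiom **Burial Immunity**: reordering the candidates below $c$ has no effect on whether $c$ wins.

In the metric distortion framework [3], voters and candidates lie in an unknown metric space, and each voter ranks the candidates by distance. A rule is judged by the worst-case ratio between the total distance of the voters to the winner and to an optimal candidate. The best ratio for a deterministic rule is 3 [10, 12]. Kizilkaya and Kempe [13] showed that it is attained by every member of the *plurality veto core*. They also gave a practical rule, SimultaneousPluralityVeto, which elects from this core and satisfies many classical axioms. They closed by asking which combinations of axioms rule out low distortion altogether.

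Burial Immunity is a natural test case, and there is reason for optimism: the plurality veto core itself satisfies it (Proposition 2). The classical argument against the axiom also does not apply to distortion.

**Example 1.** Three voters have the rankings $a\succ b\succ c$, $\;b\succ c\succ a$ and $c\succ a\succ b$. Suppose without loss of generality that a single-winner rule elects $a$. If the first voter swaps $b$ and $c$, then Burial Immunity requires that $a$ still win, even though $c$ is now a Condorcet winner. So the axiom conflicts with Condorcet consistency. But $a$ remains in the plurality veto core, and thus still has distortion at most 3.

This raises the question we study. Can one select a *single* candidate with constant distortion, without giving up Burial Immunity?

### Our Main Contribution

We answer this question negatively, with asymptotically matching bounds. Let $H_m=\sum_{i=1}^m 1/i$, and let $D_m$ be the smallest integer $D$ with $D!\ge m$.

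**Theorem 1.** *Let $m\ge 3$.*

1. *Every burial-immune rule that always returns one winner, or that is anonymous and has rare ties, has distortion at least*
$$1+\frac{2(\ln m-1)}{\ln H_m+1}$$
*on elections with $m$ candidates.*
2. *There is a burial-immune, anonymous and neutral rule with rare ties whose distortion is at most $2D_m+1$. With a fixed tie-breaking order, it always returns one winner and remains burial-immune.*

*Both bounds equal $(2+o(1))\ln m/\ln\ln m$.*

Thus, of Burial Immunity, decisiveness and constant distortion, any two can be achieved, but not all three. The core gives up decisiveness, SimultaneousPluralityVeto gives up Burial Immunity, and IRV gives up constant distortion.

The main difficulty in the lower bound is that a burial-immune rule need not work by successive elimination. The decision about $c$ may depend on everything that is ranked above $c$, including the lower preferences of his rivals' supporters. There is therefore no sequence of eliminations for an adversary to follow.

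Instead, we construct one election for each ordered partition of the candidates. A parity argument shows that in one of these elections, the winner is alone in the last block. The ballots are designed so that such a candidate has high distortion (Section 4).

### Related Work

Woodall [18] formulated later-no-harm and later-no-help for truncated ballots, and showed that each conflicts with Condorcet consistency. See Green-Armytage [11] for burying as a voting strategy.

To our knowledge, distortion has previously been studied only for individual burial-immune rules. Plurality has distortion $2m-1$. The published bounds for IRV are $\Omega(\sqrt{\log m})$ and $O(\log m)$ [3, 17], with better upper bounds in low-dimensional spaces [2]. Theorem 1 gives a lower bound for the entire class, as well as a rule with distortion $o(\log m)$.

Other axiomatic work on the veto core concerns minority protection [14] and Pareto optimality [15]. Randomized rules can achieve distortion below 2.14 [7, 16]. Determinism is essential for our result, since Random Dictatorship reads only top choices and has expected distortion at most 3 [4].

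We borrow three ideas.

- Parity arguments were used for impartial selection by Alon et al. [1]. Cembrano et al. [8] applied one to ordered partitions, and ours follows theirs. The same pairing of ordered partitions underlies immediate snapshots in distributed computing [5, 6]. What is new here is a family of *rankings* that respects the pairing and also forces high distortion.
- Our metrics are the biased metrics of Charikar and Ramakrishnan [9].
- Our upper bound tracks the distance from the optimum to the remaining candidates, in the spirit of the analyses of IRV [2, 17].

## 2 Preliminaries

An *election* $\mathcal E$ consists of a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$. We write $\mathsf{top}_A(v)$ for the favorite of $v$ in $A\subseteq C$, and $\mathsf{plu}(c)$ for the number of voters ranking $c$ first.

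A *voting rule* $f$ returns a non-empty set $f(\mathcal E)\subseteq C$ of winners. It is *resolute* if this set is always a singleton.

### 2.1 Metric Distortion

A pseudo-metric $d$ on $V\cup C$ is *consistent* with $\mathcal E$ if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. Let $\mathsf{cost}(c)=\sum_v d(v,c)$. The *distortion* $\mathsf{dist}_{\mathcal E}(w)$ of a candidate $w$ is the supremum of $\mathsf{cost}(w)/\min_c\mathsf{cost}(c)$ over all consistent $d$. The distortion of a rule is the supremum of the distortions of its winners, over all elections with $m$ candidates.

The following lemma is due to Charikar and Ramakrishnan [9]. We include its short proof.

**Lemma 1.** *Let $x:C\to\mathbb R_{\ge0}$ satisfy $x(o)=0$ for some $o\in C$. Define*
$$r(v)=\max_{a\succeq_v b}\big(x(a)-x(b)\big),\qquad \ell(v,c)=\min_{b:\;c\succeq_v b}x(b).$$
*There is a consistent pseudo-metric with $d(v,c)=r(v)/2+\ell(v,c)$ for all $v$ and $c$. In particular, if $\sum_v r(v)>0$, then for every $w\in C$,*
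$$\mathsf{dist}_{\mathcal E}(w)\ \ge\ 1+\frac{2\sum_v \ell(v,w)}{\sum_v r(v)}.$$

*Proof.* If $a\succ_v b$, then $\ell(v,a)\le\ell(v,b)$, so $d$ is consistent.

By definition, $x(c)-r(v)\le \ell(v,c)\le x(c)$. Also, $d(v,c)\ge r(v)/2$. Hence, for all $v,v',c,c'$,
$$d(v,c')+d(v',c')+d(v',c)\ \ge\ \frac{r(v)}2+\frac{r(v')}2+\Big(x(c)-\frac{r(v')}2\Big)\ \ge\ d(v,c).$$
Therefore, shortest paths in the complete bipartite graph between $V$ and $C$ extend $d$ to a pseudo-metric.

Finally, $\ell(v,o)=0$ for all $v$, so $\mathsf{cost}(o)=\sum_v r(v)/2$. ∎

Adding a small constant to all distances between distinct points yields a metric, so nothing depends on allowing pseudo-metrics.

### 2.2 Burial Immunity

Two rankings *agree down to $c$* if their initial segments ending in $c$ are identical.

**Definition 1 (Burial Immunity).** A rule $f$ is *burial-immune* if the following holds. Whenever $\mathcal E'$ is obtained from $\mathcal E$ by replacing one voter's ranking with a ranking that agrees with it down to $c$, we have $c\in f(\mathcal E)$ if and only if $c\in f(\mathcal E')$.

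By changing one ballot at a time, the same conclusion holds when several voters make such changes.

A rule for truncated ballots that satisfies both of Woodall's axioms is burial-immune on complete ballots: cut the ballot after $c$, and then extend it again. For resolute rules, the definition is also equivalent to a purely strategic requirement.

**Proposition 1.** *A resolute rule is burial-immune if and only if no voter can replace the winner with a candidate $c$ whom she prefers, by submitting a ranking that agrees with her own down to $c$.*

*Proof.* Such a manipulation violates Definition 1.

Conversely, suppose that two rankings of voter $v$ agree down to $c$, that the first elects $w\ne c$, and that the second elects $c$. If $w$ is below $c$, then switching from the first ranking to the second is such a manipulation. Otherwise, the rankings also agree down to $w$, and switching from the second to the first is such a manipulation in favor of $w$. ∎

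## 3 The Veto Core and the Role of Ties

We first observe that distortion 3 is compatible with Burial Immunity when ties are unrestricted.

For $T\subseteq V$, let $\mathcal N_c(T)$ be the set of candidates $b$ with $c\succeq_v b$ for some $v\in T$. The *plurality veto core* consists of the candidates $c$ such that
$$|T|\le\sum_{b\in\mathcal N_c(T)}\mathsf{plu}(b)\qquad\text{for all }T\subseteq V.$$
It is non-empty, and all of its members have distortion at most 3 [10, 13].

**Proposition 2.** *The rule returning the entire plurality veto core is burial-immune.*

*Proof.* Reordering the candidates below $c$ changes neither a voter's top choice nor the set of candidates she ranks below $c$. ∎

Some restriction on ties is therefore necessary for a lower bound. Resoluteness is the simplest one, but it excludes rules that are both anonymous and neutral. We also consider a weaker restriction. For an anonymous rule, an election is described by its *count vector*, which lists the number of voters with each of the $m!$ rankings.

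**Definition 2 (Rare Ties).** An anonymous rule has *rare ties* if, for each fixed $m$, the fraction of count vectors in $\{1,\dots,L\}^{m!}$ with more than one winner tends to 0 as $L\to\infty$.

A rule satisfies **Resolvability** if, for every winner $w$, adding any voter who ranks $w$ first makes $w$ the unique winner. Kizilkaya and Kempe [13] prove this property for SimultaneousPluralityVeto.

**Proposition 3.** *Every anonymous and resolvable rule has rare ties.*

*Proof.* Fix a candidate $c$ and a ranking with $c$ on top. Increase the count of this ranking from 1 to $L$, holding all other counts fixed. After the first point at which $c$ is a winner, he is the unique winner. So $c$ is part of a tie for at most a $1/L$ fraction of the count vectors. Summing over $c$ gives a bound of $m/L$. ∎

## 4 A Lower Bound for All Burial-Immune Rules

In this section, we prove the first part of Theorem 1.

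### 4.1 Elections from Ordered Partitions

An *ordered partition* of $C$ is a sequence $\pi=(B_1,\dots,B_k)$ of disjoint non-empty *blocks* whose union is $C$. For $c\in B_t$, define
$$\mathsf{view}_\pi(c)=B_1\cup\dots\cup B_t,\qquad N_\pi(c)=|B_t\cup\dots\cup B_k|.$$
We say that $c$ is *last* in $\pi$ if $B_k=\{c\}$.

**Definition 3.** The election $\mathcal E_\pi$ has one voter for each of the $m!$ linear orders $\rho$ on $C$. We call $\rho$ her *priority order*. Her ballot is built from the top down, starting with $S_0=\emptyset$. For $j=1,2,\dots$, as long as $S_{j-1}\ne C$:

1. Let the *anchor* $a_j$ be the first candidate of $C\setminus S_{j-1}$ under $\rho$. Append $a_j$ to the ballot.
2. Let $S_j=\mathsf{view}_\pi(a_j)$. Append the remaining members of $S_j\setminus S_{j-1}$, in the order $\rho$.

Each $S_j$ is a union of initial blocks, and $a_j\notin S_{j-1}$. Hence $S_{j-1}\subsetneq S_j$, and the procedure produces a complete ranking. We call $S_j\setminus S_{j-1}$ the $j$-th *segment* of the ballot.

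The construction serves two purposes. First, a voter consults the view of a candidate only after she has ranked him. Second, her ballot follows the order of the blocks, except within segments.

**Example 2.** Let $\rho=(b,d,c,a)$.

- For $\pi=(\{a\},\{b,c\},\{d\})$, the anchors are $b$ and $d$, and the ballot is $b\succ c\succ a\succ d$.
- For $\pi'=(\{a\},\{b\},\{c\},\{d\})$, the ballot is $b\succ a\succ d\succ c$.

Only the view of $b$ differs between $\pi$ and $\pi'$, and the two ballots agree down to $b$.

### 4.2 Some Winner Is Last

Suppose that $c$ is not last in $\pi$. We define the ordered partition $\phi_c(\pi)$ as follows.

- If $\{c\}$ is a block, merge it with the next block.
- If $c$ lies in a block $B$ with $|B|\ge2$, replace $B$ by the two consecutive blocks $\{c\},\,B\setminus\{c\}$.

These operations are inverse to each other. Thus, $\phi_c$ is an involution without fixed points on the ordered partitions in which $c$ is not last.

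**Lemma 2.** *For every $\rho$, the ballots of voter $\rho$ in $\mathcal E_\pi$ and in $\mathcal E_{\phi_c(\pi)}$ agree down to $c$.*

*Proof.* Every candidate other than $c$ has the same view in $\pi$ and in $\phi_c(\pi)$. Definition 3 uses $\pi$ only through the views of the anchors. The two constructions are therefore identical until $c$ is chosen as an anchor and appended. If this never happens, then the two ballots are equal. ∎

**Lemma 3.** *Let $f$ be burial-immune, and suppose that every election $\mathcal E_\pi$ has a unique winner $w(\pi)$. Then there is a $\pi$ in which $w(\pi)$ is last.*

*Proof.* The number of ordered partitions of $C$ is odd. Indeed, reversing the order of the blocks is an involution whose only fixed point is the partition with one block.

Assume that $w(\pi)$ is never last in $\pi$. Then $\Phi(\pi)=\phi_{w(\pi)}(\pi)$ is defined for every $\pi$, and $\Phi(\pi)\neq\pi$.

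By Lemma 2 and Burial Immunity, $w(\pi)$ also wins $\mathcal E_{\Phi(\pi)}$. Hence $w(\Phi(\pi))=w(\pi)$, and so $\Phi(\Phi(\pi))=\pi$. Thus $\Phi$ splits the ordered partitions into pairs, contradicting that their number is odd. ∎

### 4.3 The Last Candidate Has High Distortion

We have no control over which partition Lemma 3 returns, so the next lemma must hold for all block sizes.

Fix $\pi$ with a last candidate $w$, and write $N=N_\pi$. We apply Lemma 1 with
$$x(c)=\ln\frac{m}{N(c)}.$$
This function is 0 on the first block, increases from block to block, and satisfies $x(w)=\ln m$. Below, probabilities and expectations are over a uniformly random voter $\rho$ of $\mathcal E_\pi$.

**Lemma 4.** *For every $y\ge0$,*
$$\Pr[r(\rho)>y]\le H_m\,e^{-y}\qquad\text{and}\qquad \Pr[\ell(\rho,w)<\ln m-y]\le e^{-y}.$$
*Consequently, $\mathbb E[r(\rho)]\le \ln H_m+1$ and $\mathbb E[\ell(\rho,w)]\ge\ln m-1$.*

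*Proof.* Let $M_j=|C\setminus S_{j-1}|$.

*Bounding $r$.* All values of $x$ on the $j$-th segment lie between $\ln(m/M_j)$ and $x(a_j)$. All values on later segments exceed $x(a_j)$. Therefore,
$$r(\rho)\ \le\ \max_j\ \ln\frac{M_j}{N(a_j)}.\tag{1}$$

Condition on $a_1,\dots,a_{j-1}$, and assume that $S_{j-1}\ne C$. The conditioning event is invariant under permutations of $C\setminus S_{j-1}$, so $a_j$ is uniform on this set.

For any $z>0$, the candidates $c$ with $N(c)<z$ form a union of final blocks, and there are fewer than $z$ of them. Taking $z=M_je^{-y}$ shows that the $j$-th term in (1) exceeds $y$ with conditional probability at most $e^{-y}$. By a union bound,
$$\Pr[r(\rho)>y]\ \le\ e^{-y}\cdot\mathbb E[\text{number of anchors}].$$

If $c$ is an anchor, then he comes first under $\rho$ among the $N(c)$ candidates in his own and all later blocks. This event has probability $1/N(c)$. If we list the candidates block by block, then the $i$-th candidate from the end has $N(c)\ge i$. The expected number of anchors is thus at most $\sum_c1/N(c)\le H_m$. This proves the first inequality.

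*Bounding $\ell$.* The only view containing $w$ is his own, so $w$ is the final anchor $a_J$. The candidates ranked weakly below him are exactly those in $C\setminus S_{J-1}$. Hence
$$\ell(\rho,w)=\ln m-\ln M_J.$$

If $e^y\ge m$, the second inequality is trivial. Otherwise, let $F$ be the smallest union of final blocks with $|F|>e^y$. If $M_J>e^y$, then $F\subseteq C\setminus S_{J-1}$, so $w$ comes first in $F$ under $\rho$. This event has probability $1/|F|\le e^{-y}$, which proves the second inequality.

*Expectations.* Integrating the two tail bounds gives
$$\mathbb E[r(\rho)]\le\int_0^\infty\min(1,H_me^{-y})\,dy=\ln H_m+1,\qquad \mathbb E[\ln M_J]\le\int_0^\infty e^{-y}\,dy=1.\qquad∎$$

### 4.4 Proof of the Lower Bound

*Resolute rules.* By Lemma 3, there is a $\pi$ whose last candidate $w$ wins $\mathcal E_\pi$. Some voter ranks $w$ first, so $\sum_\rho r(\rho)>0$. Lemmas 1 and 4 give
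$$\mathsf{dist}_{\mathcal E_\pi}(w)\ \ge\ 1+\frac{2(\ln m-1)}{\ln H_m+1}.$$

*Anonymous rules with rare ties.* We perturb all of the elections in the same way, so that none of them is tied.

Fix a positive integer $K$. For an integer $L$ and a vector $z\in\{1,\dots,L\}^{m!}$, let $\mathcal E_{\pi,z}$ consist of $KL$ copies of each voter of $\mathcal E_\pi$, together with $z_\sigma$ *background voters* with each ranking $\sigma$.

For fixed $\pi$, distinct vectors $z$ give distinct count vectors, all of which lie in $\{1,\dots,(Km!+1)L\}^{m!}$. By Definition 2, only $o(L^{m!})$ count vectors in this box are tied as $L\to\infty$. There are finitely many $\pi$. So for large $L$, there is a single $z$ for which every $\mathcal E_{\pi,z}$ has a unique winner.

The ballots of the background voters do not depend on $\pi$. The proof of Lemma 3 thus applies unchanged, and yields a $\pi$ whose last candidate $w$ wins $\mathcal E_{\pi,z}$.

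There are at most $L\,m!$ background voters, and each has $r\le\ln m$ and $\ell\ge0$. The other $KL\,m!$ voters obey Lemma 4. By Lemma 1,
$$\mathsf{dist}_{\mathcal E_{\pi,z}}(w)\ \ge\ 1+\frac{2(\ln m-1)}{\ln H_m+1+(\ln m)/K}.$$
Letting $K\to\infty$ completes the proof of the first part of Theorem 1. ∎

Together with Proposition 3, this answers the question of Kizilkaya and Kempe for Burial Immunity.

**Corollary 1.** *No voting rule with constant distortion satisfies Anonymity, Resolvability and Burial Immunity.*

The lower bound is not caused by a few distant voters. For $\alpha\in(0,1)$, the *$\alpha$-percentile cost* of a candidate is his distance to the $(\lfloor\alpha n\rfloor+1)$-th closest voter. For $\alpha\ge1/2$, the optimal deterministic distortion under this cost is 5 [3, 14].

**Corollary 2.** *For every fixed $\alpha\in(0,1)$, every resolute burial-immune rule has $\alpha$-percentile distortion at least $(2-o(1))\ln m/\ln\ln m$.*

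*Proof.* Use the same election and metric, and let $o$ be in the first block. By Lemma 4, more than $\alpha n$ voters are within distance $\frac12\ln\frac{2H_m}{1-\alpha}$ of $o$. At most $\alpha n$ voters are at distance less than $\ln(\alpha m)$ from $w$. ∎

## 5 A Burial-Immune Voting Rule with Asymptotically Optimal Distortion

In this section, we prove the second part of Theorem 1.

### 5.1 BudgetRunoff

Our rule eliminates candidates in rounds. Each voter has a budget, and she supports her favorite remaining candidate with whatever is left of it. The candidates with the most support advance, and their supporters pay for this. As a result, a small group of voters cannot determine the outcome of every round.

> **Algorithm 1: BudgetRunoff**
>
> Let $D=D_m$ and $A_0=C$. Give each voter a budget of 1.
>
> For $i=1,\dots,D-1$:
>
> 1. The *support* of $c\in A_{i-1}$ is the total budget of the voters $v$ with $\mathsf{top}_{A_{i-1}}(v)=c$.
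> 2. Let $A_i$ consist of the $\big\lceil |A_{i-1}|/(D-i+1)\big\rceil$ candidates with the largest support.
> 3. The voters with $\mathsf{top}_{A_{i-1}}(v)\in A_i$ jointly pay $n/D$, in proportion to their current budgets.
>
> Return the candidate in $A_{D-1}$.

Ties in Step 2 can be handled in two ways. The *resolute version* breaks them by a fixed order of the candidates. The *neutral version* returns every candidate who wins under some way of breaking them.

The rule is well defined. Before round $i$, the total budget is $n(D-i+1)/D$. The candidates in $A_i$ hold at least a $1/(D-i+1)$ share of it, so their supporters can afford Step 3. By induction, $1\le|A_i|\le(D-i)!$, so exactly one candidate remains at the end.

**Theorem 2.** *Both versions of BudgetRunoff have distortion at most $2D_m+1$.*

*Proof.* Fix a consistent metric, an optimal candidate $o$, and any execution, with winner $w$. If $a\succeq_v b$, then
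$$d(a,o)\ \le\ d(v,a)+d(v,o)\ \le\ d(v,b)+d(v,o)\ \le\ d(b,o)+2\,d(v,o).\tag{2}$$

Let $\xi_i=\min_{c\in A_i}d(c,o)$, so that $\xi_0=0$ and $\xi_{D-1}=d(w,o)$. Let $p_{v,i}$ be the payment of voter $v$ in round $i$.

If $p_{v,i}>0$, then $a=\mathsf{top}_{A_{i-1}}(v)$ belongs to $A_i$. Applying (2), with $b$ the candidate of $A_{i-1}$ closest to $o$, gives $\xi_i-\xi_{i-1}\le2\,d(v,o)$. Multiplying by $p_{v,i}$ and summing over the voters yields
$$\frac nD\,(\xi_i-\xi_{i-1})\ \le\ 2\sum_v p_{v,i}\,d(v,o).\tag{3}$$

Each voter pays at most 1 in total. Summing (3) over all rounds thus gives $n\cdot d(w,o)\le 2D\cdot\mathsf{cost}(o)$. By the triangle inequality,
$$\mathsf{cost}(w)\ \le\ \mathsf{cost}(o)+n\cdot d(w,o)\ \le\ (2D+1)\,\mathsf{cost}(o).\qquad∎$$

### 5.2 Axiomatic Properties of BudgetRunoff

**Theorem 3.** *Both versions of BudgetRunoff are anonymous and burial-immune. The neutral version satisfies Neutrality and has rare ties.*

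*Proof.* Anonymity and Neutrality follow from the definition.

*Burial Immunity.* Consider an execution that elects $c$. Every set $A_i$ contains $c$, so every $\mathsf{top}_{A_i}(v)$ is determined by the ranking of $v$ down to $c$. After a change below $c$, the same sequence of sets therefore has the same supports and payments, and is still a valid execution. The converse follows by undoing the change.

*Rare ties.* If there are several winners, then there is a first round $i$ in which $A_i$ is not unique. In this round, two candidates $a,b\in A_{i-1}$ have equal support. For fixed $m$, there are finitely many possibilities for the tuple $(A_1,\dots,A_{i-1},a,b)$, so it suffices to bound the fraction of count vectors giving rise to any one of them.

Since $|A_{i-1}|\ge2$, each earlier round eliminated at least one candidate. Let $\sigma$ be a ranking that lists $A_0\setminus A_1,\ \dots,\ A_{i-2}\setminus A_{i-1}$ in this order, followed by $a$, then $b$, and then the remaining candidates. Let $\sigma'$ be obtained from $\sigma$ by swapping $a$ and $b$.

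In each round before $i$, the two rankings support the same candidate, who is eliminated in that round. So voters with these rankings have paid nothing. Switching one voter from $\sigma$ to $\sigma'$ therefore leaves all earlier rounds unchanged, and alters the difference between the supports of $a$ and $b$ by 2.

Now fix all other counts, as well as the sum of the counts of $\sigma$ and $\sigma'$. At most one count vector with these values gives rise to the tuple. There are at most $2L^{m!-1}$ choices for the fixed values, so the fraction in question is at most $2/L$. ∎

Theorems 2 and 3 prove the second part of Theorem 1. For the asymptotics, note that $\ln H_m=\ln\ln m+o(1)$. Moreover, $(D_m-1)!<m\le D_m!$ and Stirling's formula give $D_m=(1+o(1))\ln m/\ln\ln m$.

### 5.3 Axioms Violated by BudgetRunoff

By Example 1, no resolute burial-immune rule is Condorcet consistent. As stated, BudgetRunoff can even overrule a majority.

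**Example 3.** Let $m=6$, so that $D=3$. Of 100 voters, 51 rank $a$ first and 20 rank $b$ first. The other 29 are spread as evenly as possible over the remaining four candidates, and rank $b$ second. The first round keeps $a$ and $b$. After the payments, $a$ has support below 28 and $b$ has support above 39. So $b$ wins.

This can be repaired at the cost of an additive constant. **Mutual Majority** requires that if a strict majority of the voters rank all members of a set $S$ above all other candidates, then the winner belongs to $S$.

**Proposition 4.** *There is a resolute, anonymous and burial-immune rule that satisfies Mutual Majority and has distortion at most $2D_m+29$.*

*Proof.* Modify the resolute version as follows. In each round, call the candidates selected in Step 2 *protected*, and charge their supporters as before. While at least two unprotected candidates remain, eliminate the unprotected one who is the favorite remaining candidate of the fewest voters. Let $A_i$ be the set of survivors. After round $D-1$, finish with IRV. Break all ties by a fixed order.

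Anonymity and Burial Immunity hold as in Theorem 3.

Every eliminated candidate has no more votes than some other remaining candidate. Hence the current favorite of a strict majority is never eliminated. This protects the last remaining member of $S$, and proves Mutual Majority.

Inequality (3) still holds, because protected candidates survive their round. Furthermore, $|A_i|\le|A_{i-1}|/(D-i+1)+2$, so $|A_i|\le(D-i)!+4$ by induction. At most five candidates therefore enter the final stage.

In an IRV step with $k$ candidates, some survivor is the favorite of at least $n/k$ voters. By (2), this step increases $n$ times the distance from $o$ to the closest remaining candidate by at most $2k\cdot\mathsf{cost}(o)$. The final stage thus adds at most $2(5+4+3+2)=28$ to the bound of Theorem 2. ∎

## 6 Conclusion and Future Directions

We showed that the optimal distortion under Burial Immunity is $(2+o(1))\ln m/\ln\ln m$. The plurality veto core combines the axiom with distortion 3 only because it leaves ties unresolved. No resolute selection from the core, and no other resolute rule of constant distortion, can retain the axiom.

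The proof of Lemma 3 also works for rules that always return an odd number of winners, by counting pairs of a partition and a winner. It says nothing about rules that return exactly two. Can a burial-immune rule always return two finalists, both with constant distortion?

For randomized rules, the axiom would require that the probability of electing $c$ not depend on the preferences below $c$. Random Dictatorship satisfies it. We do not know whether such a rule can have distortion bounded below 3, and our results do not narrow the gap for unrestricted randomized rules.

Finally, it would be interesting to know whether other strategic axioms force unbounded distortion. Participation is a natural next case.
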